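# A TEST-POINT PROOF OF THE ORACLE THEOREM FOR COMPOSITE QUANTILE REGRESSION

Claude

*Autonomous unpublished manuscript*

Zou and Yuan [*Ann. Statist.* **36** (2008) 1108–1126] showed that composite quantile regression (CQR) is asymptotically normal, and that its adaptive lasso version has the oracle properties, with no moment assumption on the errors. We give a short proof of both results under the original conditions. It tests the subgradient inequality at finitely many nonrandom points, and it needs no expansion of the loss, no convexity lemma and no argmin theorem. Beyond elementary probability, it uses only the Lindeberg central limit theorem. We also revisit the efficiency of CQR as the number of quantiles grows. The published limit formula and its 70% lower bound can fail under the stated conditions. We identify exactly when the formula holds, and in that case obtain the Hodges–Lehmann bound of 86.4%.

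## 1. Introduction and motivation.

1.1. *Background.* Consider the linear model

$$y_i=\mathbf x_i^T\boldsymbol\beta^*+\varepsilon_i,\qquad i=1,\dots,n,$$

with nonrandom centered predictors $\mathbf x_i\in\mathbb R^p$ and independent, identically distributed errors. Let $\mathcal A=\{j:\beta_j^*\ne0\}$. In the terminology of Fan and Li (2001), a procedure has the oracle properties if it recovers $\mathcal A$ with probability tending to one and has the same limiting distribution as an estimator that is given $\mathcal A$. Oracles based on least squares need a finite error variance. Zou and Yuan (2008) removed this restriction by fitting several regression quantiles with a common slope and adding the adaptive lasso penalty of Zou (2006).

1.2. *Issues with the existing proofs.* The shortest route we know to such results is that of Pollard (1991) and Hjort and Pollard (1993). It has three stages.

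- The loss is expanded to second order at each fixed point. For the check function this is usually done with the identity of Knight (1998).
- The convexity lemma makes the expansion uniform on compact sets.
- A second lemma turns the uniform approximation of the loss into an approximation of its minimizer.

These stages remain in current use; see Brunel (2025) and Chiang, Galvao, Wei and Wu (2026). For the penalized estimator, Zou and Yuan (2008) also pass to the minimizer of a limiting criterion that takes the value $+\infty$, referring to the literature for this step.

1.3. *Our contributions.* We replace the first stage by the mean and variance of a sum of indicators. We replace the other two by Lemma 5.1, whose proof is a single chain of inequalities for an inner product. No uniform approximation and no preliminary rate of convergence is needed. The same lemma handles the penalty.

Several ingredients have a history. Linearizing a monotone score goes back to Jurečková (1971); see also Brown (1985), Ritov (1987) and Niemiro (1992). Locating a zero of a monotone map by testing at other points is the device of Minty (1962). Finite grids appear in Le Cam's discretization of preliminary estimators and in Pollard's proof of the convexity lemma. The Lipschitz argument for the zero coefficients is due to Zou and Yuan (2008); we apply it first instead of last. Our contribution is the observation that Minty's inequality on a finite net already yields asymptotic linearity. We know of no earlier statement of Lemma 5.1.

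Sections 2–4 state the results, numbered as in Zou and Yuan (2008). Theorems 2.1 and 4.1, which form the oracle theory, are proved at full strength. The limit in Theorem 3.1 is proved under an extra hypothesis, and Proposition 3.1 shows that it is false without one. Section 5 contains the proofs and Section 6 some closing comments.

## 2. Composite quantile regression.

The errors have distribution function $F$ and an everywhere positive density $f$. Fix $0<\tau_1<\dots<\tau_K<1$, and write

$$b_k^*=F^{-1}(\tau_k),\qquad f_k=f(b_k^*),\qquad S=\sum_{k}f_k,\qquad V=\sum_{k,l}\min(\tau_k,\tau_l)\{1-\max(\tau_k,\tau_l)\}.$$

With $\rho_\tau(t)=\tau t_++(1-\tau)t_-$, the CQR estimator $(\hat b_1,\dots,\hat b_K,\widehat{\boldsymbol\beta}^{\rm CQR})$ minimizes

$$\sum_{k=1}^K\sum_{i=1}^n\rho_{\tau_k}(y_i-b_k-\mathbf x_i^T\boldsymbol\beta).\tag{2.1}$$

Here and below, any measurable choice of minimizer is allowed. Put $\Phi_a(z)=\int_0^z[F(a+s)-F(a)]\,ds$. After a change of variable, the two conditions of Zou and Yuan (2008) read as follows.

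(1) $n^{-1}\sum_i\mathbf x_i\mathbf x_i^T\to\mathbf C$, and $\mathbf C$ is positive definite.

(2) For $a\in\{b_1^*,\dots,b_K^*\}$, $u_0\in\mathbb R$ and $\mathbf u\in\mathbb R^p$,

$$\sum_{i=1}^n\Phi_a\Big(\frac{u_0+\mathbf x_i^T\mathbf u}{\sqrt n}\Big)\to\tfrac12f(a)\,(u_0^2+\mathbf u^T\mathbf C\mathbf u).$$

As in the original proof, we use the consequence

$$\max_{i\le n}|\mathbf x_i|/\sqrt n\to0.\tag{2.2}$$

For a fixed sequence of predictors this is immediate, since (1) gives $|\mathbf x_n|^2/n\to0$. Remark 5.1 covers predictors that depend on $n$.

**THEOREM 2.1 (The limiting distribution).** *Under* (1) *and* (2),

$$\sqrt n(\widehat{\boldsymbol\beta}^{\rm CQR}-\boldsymbol\beta^*)\to_dN\big(0,\;VS^{-2}\,\mathbf C^{-1}\big).$$

## 3. Asymptotic relative efficiency.

When the error variance $\sigma^2$ is finite, the efficiency of CQR relative to least squares is $\sigma^2S^2/V$. Denote it by ${\rm ARE}(K,f)$ when $\tau_k=k/(K+1)$, and set

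$$R_K=\frac1{K+1}\sum_{k=1}^Kf\Big(F^{-1}\Big(\frac k{K+1}\Big)\Big),\qquad\delta(f)=12\sigma^2\Big(\int f^2\Big)^2.$$

Note that $\int f^2=E f(\varepsilon)$.

**THEOREM 3.1 (The lower bound).** *Let $\tau_k=k/(K+1)$.*

(a) *For every $K$,*

$$\frac V{S^2}=\frac{K(K+2)}{12(K+1)^2R_K^2}.\tag{3.1}$$

*Hence $V/S^2\to1/\{12(\int f^2)^2\}$ if and only if $R_K\to\int f^2$. When $\sigma^2<\infty$, this is equivalent to ${\rm ARE}(K,f)\to\delta(f)$.*

(b) *If $f$ is continuous almost everywhere, then $\liminf R_K\ge\int f^2$. If $f$ is also bounded, then $R_K\to\int f^2$.*

(c) *Every density with finite variance satisfies $\delta(f)\ge108/125=0.864>6/(e\pi)$.*

Part (c) and its extremal parabola are due to Hodges and Lehmann (1956). Kai, Li and Zou (2010, 2011) applied this bound to CQR. We include a proof for completeness.

Zou and Yuan (2008) take the convergence of the Riemann sums $R_K$ for granted. It does not follow from their conditions.

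**PROPOSITION 3.1.** *For each $\eta>0$ there is a bounded, everywhere positive density $f$ with finite variance such that ${\rm ARE}(K,f)\le\eta$ for all $K$. This density satisfies* (2) *at every $a$, for every centered design obeying* (1) *and* (2.2).

## 4. The CQR-oracular estimator.

The adaptively penalized estimator $\widehat{\boldsymbol\beta}^{\rm ACQR}$, together with its intercepts, minimizes

$$\sum_{k=1}^K\sum_{i=1}^n\rho_{\tau_k}(y_i-b_k-\mathbf x_i^T\boldsymbol\beta)+\sum_{j=1}^p\omega_j|\beta_j|,\qquad\omega_j=\frac{\lambda_n}{|\hat\beta_j^{\rm CQR}|^2}.\tag{4.1}$$

An infinite weight is read as the constraint $\beta_j=0$.

**THEOREM 4.1 (Oracle properties).** *Suppose that* (1) *and* (2) *hold, that $\lambda_n\to\infty$ and that $\lambda_n/\sqrt n\to0$. Then*

1. $\Pr(\{j:\hat\beta_j^{\rm ACQR}\ne0\}=\mathcal A)\to1$;
2. $\sqrt n(\widehat{\boldsymbol\beta}^{\rm ACQR}_{\mathcal A}-\boldsymbol\beta^*_{\mathcal A})\to_dN(0,\,VS^{-2}\,\mathbf C_{\mathcal{AA}}^{-1})$.

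By Theorem 2.1, the limit in part 2 is also that of CQR fitted with the predictors in $\mathcal A$ alone.

## 5. Proofs.

The idea is geometric. The inequality $\langle v-Z,U-v\rangle\le0$ says that $v$ is not inside the open ball with diameter $[Z,U]$. If this holds at every point of a fine net around $Z$, then the ball must be small.

**LEMMA 5.1 (Test points).** *Let $U_n$ and $Z_n$ be random vectors in a finite-dimensional inner product space, with $Z_n=O_p(1)$. Suppose that, for each nonrandom $v$ and each $\eta>0$,*

$$\langle v-Z_n,\,U_n-v\rangle\le\eta\,\|U_n-v\|\tag{5.1}$$

*with probability tending to one. Then $U_n-Z_n\to_p0$.*

PROOF. Fix $\eta,R>0$, and let $\mathcal N$ be a finite $\eta$-net of the ball $\{\|z\|\le R+3\eta\}$. Outside an event of probability $\Pr(\|Z_n\|>R)+o(1)$, we have $\|Z_n\|\le R$ and (5.1) holds for all $v\in\mathcal N$.

In that case write $U_n-Z_n=te$ with $t\ge0$ and $\|e\|=1$, and choose $v\in\mathcal N$ within $\eta$ of $Z_n+3\eta e$. Then $\langle v-Z_n,e\rangle\ge2\eta$ and $\|v-Z_n\|\le4\eta$, so

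$$2\eta t-16\eta^2\le\langle v-Z_n,te\rangle-\|v-Z_n\|^2=\langle v-Z_n,U_n-v\rangle\le\eta(t+4\eta).$$

Thus $t\le20\eta$. Letting $n\to\infty$ and then $R\to\infty$ gives $\Pr(\|U_n-Z_n\|>20\eta)\to0$. □

Now use the local coordinates $v=\sqrt n\,(b_1-b_1^*,\dots,b_K-b_K^*,\boldsymbol\beta-\boldsymbol\beta^*)$. Let $w_{ik}=(e_k,\mathbf x_i)/\sqrt n\in\mathbb R^{K+p}$, where $e_k$ is the $k$th unit vector of $\mathbb R^K$. By (1) and (2.2),

$$\sum_{i,k}|w_{ik}|^2=O(1),\qquad\max_{i,k}|w_{ik}|\to0.\tag{5.2}$$

The loss (2.1) and one of its subgradients are

$$L_n(v)=\sum_{i,k}\rho_{\tau_k}(\varepsilon_i-b_k^*-w_{ik}^Tv),\qquad G_n(v)=\sum_{i,k}w_{ik}\big[I(\varepsilon_i\le b_k^*+w_{ik}^Tv)-\tau_k\big].$$

**LEMMA 5.2.** *Assume* (1) *and* (2), *and let $\ell_n\to_p0$. Suppose that, with probability tending to one,*

$$L_n(U_n)-L_n(v)\le\ell_n|U_n-v|\quad\text{for all }v.\tag{5.3}$$

*Then the last $p$ coordinates of $U_n$ converge in distribution to $N(0,VS^{-2}\mathbf C^{-1})$.*

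PROOF. Let $H={\rm diag}(f_1,\dots,f_K,S\mathbf C)$, which is positive definite. We first show that, for fixed $v$,

$$G_n(v)=G_n(0)+Hv+o_p(1).\tag{5.4}$$

We have $EG_n(0)=0$. Also, $EG_n(v)$ is the gradient of the convex function $M_n(v)=\sum_{i,k}\Phi_{b_k^*}(w_{ik}^Tv)$, and (2) says that $M_n(v)\to\frac12v^THv$. So for any vector $u$ and any $h>0$,

$$u^TEG_n(v)\le\frac{M_n(v+hu)-M_n(v)}h\to u^THv+\frac h2\,u^THu.$$

Letting $h\downarrow0$, for both $u$ and $-u$, gives $EG_n(v)\to Hv$. By independence over $i$, the trace of the covariance matrix of $G_n(v)-G_n(0)$ is at most

$$K\sum_{i,k}|w_{ik}|^2\,\big|F(b_k^*+w_{ik}^Tv)-F(b_k^*)\big|.$$

This tends to zero by (5.2) and the continuity of $F$, so (5.4) follows from Chebyshev's inequality.

Put $Z_n=-H^{-1}G_n(0)$. It is $O_p(1)$ because $E|G_n(0)|^2\le K\sum_{i,k}|w_{ik}|^2$. By (5.4), the subgradient inequality and (5.3), for each fixed $v$ and with probability tending to one,

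$$\big[H(v-Z_n)+o_p(1)\big]^T(U_n-v)=G_n(v)^T(U_n-v)\le L_n(U_n)-L_n(v)\le\ell_n|U_n-v|.$$

This gives (5.1) for the inner product $\langle a,b\rangle=a^THb$. Hence $U_n=Z_n+o_p(1)$.

The last $p$ coordinates of $Z_n$ are

$$-(S\mathbf C)^{-1}\frac1{\sqrt n}\sum_{i=1}^n\mathbf x_i\xi_i,\qquad\xi_i=\sum_{k=1}^K\big[I(\varepsilon_i\le b_k^*)-\tau_k\big].\tag{5.5}$$

The $\xi_i$ are independent, identically distributed and bounded, with mean $0$ and variance $V$. By (1), (2.2) and Lindeberg's theorem, $n^{-1/2}\sum_i\mathbf x_i\xi_i\to_dN(0,V\mathbf C)$. □

**PROOF OF THEOREM 2.1.** Apply Lemma 5.2 with $\ell_n=0$. □

**PROOF OF THEOREM 4.1.** Theorem 2.1 and the assumptions on $\lambda_n$ give

$$\frac{\omega_j}n=\frac{\lambda_n}{|\sqrt n\,\hat\beta_j^{\rm CQR}|^2}\to_p\infty\quad(j\notin\mathcal A),\qquad\frac{\omega_j}{\sqrt n}\to_p0\quad(j\in\mathcal A).$$

Replacing $\beta_j$ by zero lowers the penalty by $\omega_j|\beta_j|$. It raises the loss by at most $K|\beta_j|\sum_i|x_{ij}|$, and $\sum_i|x_{ij}|=O(n)$ by (1). So, with probability tending to one, every minimizer of (4.1) has $\beta_j=0$ for all $j\notin\mathcal A$.

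On this event the estimator minimizes (4.1) in the model with predictors $\mathcal A$. That model inherits (1) and (2), with $\mathbf C_{\mathcal{AA}}$ in place of $\mathbf C$. In its local coordinates, the penalty is Lipschitz with constant $\ell_n=\sum_{j\in\mathcal A}\omega_j/\sqrt n\to_p0$. Thus (5.3) holds, and Lemma 5.2 gives part 2. In particular $\hat\beta_j^{\rm ACQR}\to_p\beta_j^*\ne0$ for $j\in\mathcal A$, which completes part 1. □

The oracle theory is now proved. The remaining arguments concern Section 3 and designs that depend on $n$.

**PROOF OF THEOREM 3.1.** (a) The count $\sum_kI(\varepsilon\le b_k^*)$ is uniform on $\{0,\dots,K\}$, so its variance is $V=K(K+2)/12$. Since $S=(K+1)R_K$, we obtain (3.1).

(b) Let $J=\lceil(K+1)F(\varepsilon)\rceil$. Set $Y_K=f(b_J^*)$ if $1\le J\le K$, and $Y_K=0$ otherwise. Then $EY_K=R_K$. Almost surely, $J\le K$ for all large $K$ and $b_J^*\to\varepsilon$, so $Y_K\to f(\varepsilon)$ almost surely. Apply Fatou's lemma, or bounded convergence when $f$ is bounded.

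(c) Let $g(t)=\{1-(t-E\varepsilon)^2/(5\sigma^2)\}_+$. Then $\int fg\ge4/5$ and $\int g^2=16\sqrt5\,\sigma/15$. The Cauchy–Schwarz inequality gives $\int f^2\ge3/(5\sqrt5\,\sigma)$, that is, $\delta(f)\ge108/125$. □

**PROOF OF PROPOSITION 3.1.** We make $f$ small at every rational quantile, adapting constructions of Pompeiu (1907) and of Katznelson and Stromberg (1974). Enumerate the rationals in $(0,1)$ as $r_1,r_2,\dots$. For $M>0$ define

$$\psi(s)=\sum_{j\ge1}2^{-j}|s-r_j|^{-1/2},\qquad\gamma=\min(\psi,M),\qquad Q(s)=\log\frac s{1-s}+\int_0^s\gamma.$$

We claim that the averages of $\gamma$ over shrinking intervals with endpoint $s$ tend to $\gamma(s)$. Their lower limit is at least $\gamma(s)$ because $\gamma$ is lower semicontinuous. This settles the case $\psi(s)\ge M$.

Suppose that $\psi(s)<M$. The average of $|\cdot-r|^{-1/2}$ over an interval of length $t$ with endpoint $s$ is at most $\sqrt2\,|s-r|^{-1/2}$ if $t\le|s-r|/2$, and is at most $2\sqrt{2/t}$ always. It is therefore at most $4|s-r|^{-1/2}$. By dominated convergence for the series, the averages of $\psi$ tend to $\psi(s)=\gamma(s)$. Since $\gamma\le\psi$, the claim follows.

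Hence $Q'(s)=1/\{s(1-s)\}+\gamma(s)$ at every $s\in(0,1)$. The distribution function $F=Q^{-1}$ is thus everywhere differentiable, with derivative $0<f\le1/4$. As $F$ is Lipschitz, $f$ is its density. Differentiability gives $\Phi_a(z)=\frac12f(a)z^2+o(z^2)$, which yields (2) for the stated designs.

Because $\int_0^1\psi\le3$, we have $|Q(s)|\le|\log\{s/(1-s)\}|+3$. So $\sigma^2\le c$ for a constant $c$ that does not depend on $M$. At rational $\tau$ we have $f(Q(\tau))\le1/M$, so $R_K\le1/M$. By (3.1), ${\rm ARE}(K,f)\le16c/M^2$ for all $K$. Take $M$ large. □

REMARK 5.1. Conditions (1) and (2) imply (2.2) even if the predictors depend on $n$. Take $a=b_1^*$, and let $\phi(z)=2\Phi_a(z)/z^2$ with $\phi(0)=f(a)$. Condition (2) with $\mathbf u=0$, together with the monotonicity of $\Phi_a$ on each half-line, shows that $\phi$ is continuous at $0$. Also $|\phi(z)|\le2/|z|$.

Fix $j$, and let $\mu_n$ put mass $t_i^2$ at each point $t_i=x_{ij}/\sqrt n$. These measures have uniformly bounded supports and masses tending to $\mathbf C_{jj}$. By (2), any subsequential weak limit $\mu$ satisfies $\int\phi(cz)\,\mu(dz)=f(a)\mu(\mathbb R)$ for all $c>0$. Letting $c\to\infty$ shows that $\mu$ is concentrated at $0$. Thus $\mu_n\{|z|\ge\eta\}\to0$ for each $\eta>0$. A single index with $|t_i|\ge\eta$ would contribute at least $\eta^2$, so $\max_i|t_i|\to0$.

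## 6. Concluding remarks.

The oracle theory of CQR rests on two facts. The score is asymptotically linear at each fixed point, and a minimizer satisfies the subgradient inequality against every point. Lemma 5.1 passes from these facts directly to the limit law.

The argument gives slightly more than Theorem 4.1. The penalized estimator and the oracle share the representation (5.5) on $\mathcal A$, so they differ by $o_p(n^{-1/2})$. Moreover, any root-$n$ consistent estimator can supply the weights in (4.1).

The size of the net in Lemma 5.1 grows exponentially with the dimension. The proof is therefore suited to fixed $p$ and $K$, which is the setting of the original theorems.
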